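\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{Generating functionals and uniqueness of Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Michelen and Perkins that a repulsive, tempered pair potential has only one Gibbs measure at each activity $\lam<e/\Delta_\phi$, where $\Delta_\phi$ is the potential-weighted connective constant. We differentiate the generating functionals of two Gibbs measures along a path of test functions, apply the Cauchy--Schwarz inequality, and iterate. No tree recursions, tilted Gibbs measures, stochastic domination or correlation functions are needed. The argument also removes the continuity assumption on the reference measure from the original theorem.
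\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a space with a reference measure $\mu$, and let $\phi$ be a symmetric function of two points of $\X$. In a bounded region, the Gibbs point process with pair potential $\phi$ and activity $\lam\ge0$ is obtained from the Poisson process of intensity $\lam\mu$ by giving each pair of points $x,y$ the weight $e^{-\phi(x,y)}$ and normalizing. On the whole space, Gibbs measures are specified instead by consistency equations, which may have several solutions. We consider conditions that exclude this when $\phi$ is \emph{repulsive}, meaning $\phi\ge0$, and \emph{tempered}, meaning
\[
C_\phi:=\sup_{v\in\X}\int_\X\big(1-e^{-\phi(v,x)}\big)\,d\mu(x)<\infty\,.
\]

For such potentials on Euclidean space, the work of Groeneveld~\cite{Gro}, Penrose~\cite{Pen} and Ruelle~\cite{Rue} gives uniqueness for $\lam<1/(eC_\phi)$. Meeron~\cite{Mee} reached $1/C_\phi$, and Michelen and Perkins~\cite{MP20} reached $e/C_\phi$. In~\cite{MP}, Michelen and Perkins introduced a constant $\Delta_\phi\le C_\phi$ that is sensitive to geometry, and proved uniqueness for $\lam<e/\Delta_\phi$ on a general class of metric measure spaces. Their recursive method was later used to prove strong spatial mixing~\cite{MP22} and was extended to locally stable hard-core potentials~\cite{He}. Recently G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller~\cite{GJMPPS} proved uniqueness below a different, spectral threshold. Their bound is much better for hard spheres; it is proved for exponentially decaying potentials on Euclidean space.

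Here we give an elementary proof of the uniqueness theorem of~\cite{MP}, in its full generality and with one hypothesis fewer. We do not treat the companion result of that paper on analyticity of the pressure.

\subsection{Connective constants and uniqueness}

Throughout, $(\X,d)$ is a complete, separable metric space, $\mu$ is a Borel measure that is \emph{locally finite} (finite on bounded sets), and $\phi:\X^2\to[0,\infty]$ is measurable, symmetric and tempered. For $v\in\X$ and $r\in\R$ write
\[
b_v(x)=e^{-\phi(v,x)}\,,\qquad
b_{v,r}(x)=\begin{cases} b_v(x)&\text{if } d(v,x)<r\,,\\ 1&\text{otherwise}\,.\end{cases}
\]

A \emph{configuration} is a multiset $X$ of points of $\X$ with finitely many points in each bounded set. Sums and products over $X$ respect multiplicity, and $X\cup\{w\}$ and $X\setminus\{w\}$ add and remove one copy of $w$. Configurations carry the $\sigma$-algebra generated by the counts $|X\cap B|$ for bounded Borel sets $B$. The law $\nu$ of a random configuration $\bX$ is a \emph{Gibbs measure} at activity $\lam$ if it satisfies the Georgii--Nguyen--Zessin equations
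\begin{equation}\label{eqGNZ}
\E_\nu\sum_{w\in\bX}F(w,\bX)=\lam\int_\X\E_\nu\Big[F(w,\bX\cup\{w\})\prod_{x\in\bX}b_w(x)\Big]\,d\mu(w)
\end{equation}
for all measurable $F\ge0$. When $\mu$ has no atoms, \eqref{eqGNZ} rules out multiple points.

Under these hypotheses at least one Gibbs measure exists for every $\lam\ge0$ \cite[Appendix~B]{Jan}. We quote this standard fact, as does~\cite{MP}. The proof that there is at most one uses nothing about Gibbs measures beyond~\eqref{eqGNZ}.

\begin{defn}[\cite{MP}]
The weight of a walk $(v_0,\dots,v_k)\in\X^{k+1}$ is
\begin{equation}\label{eqWeight}
\omega(v_0,\dots,v_k)=\prod_{i=0}^{k-1}\Big[\big(1-b_{v_i}(v_{i+1})\big)\prod_{j=i+2}^{k}b_{v_i,\,d(v_i,v_{i+1})}(v_j)\Big]\,.
\end{equation}
The potential-weighted connective constant is
\[
\Delta_\phi=\lim_{k\to\infty}V_k^{1/k}\,,\qquad\text{where}\quad
V_k=\sup_{v_0\in\X}\int_{\X^k}\omega(v_0,\dots,v_k)\,d\mu(v_1)\cdots d\mu(v_k)\,.
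\]
\end{defn}

The weight~\eqref{eqWeight} is the integrand used in~\cite{MP}, with its factors grouped by $i$ rather than by $j$. Existence of the limit is recalled in Section~\ref{secWalks}. We read $e/0$ as $\infty$.

\begin{theorem}\label{thmMain}
Let $\phi$ be a repulsive, tempered potential on a complete, separable metric space with a locally finite reference measure $\mu$. If $0\le\lam<e/\Delta_\phi$, then there is exactly one Gibbs measure at activity $\lam$.
\end{theorem}

This is the main theorem of~\cite{MP}, except that there one also assumes that, for each $v$, the image of $\mu$ under $d(v,\cdot)$ is absolutely continuous with respect to Lebesgue measure.

\subsubsection{Example: lattice gases}
Without that assumption the theorem covers discrete spaces. Let $\X$ be a connected graph of bounded degree, with the graph metric and counting measure. Take $\phi(v,v)=\infty$, $\phi=\beta\in(0,\infty]$ on edges, and $\phi=0$ otherwise. A walk of positive weight may pause, but it never returns to a vertex it has left. Hence $V_k\le\sum_j\binom kj(1-e^{-\beta})^jc_j$, where $c_j$ is the largest number of $j$-step self-avoiding walks from one vertex. With $\kappa=\lim c_j^{1/j}$, we get uniqueness for $\lam<e/(1+(1-e^{-\beta})\kappa)$. For $\beta=\infty$ a sharper bound is known~\cite{SSSY}.

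\subsection{Generating functionals}

Let $\cF$ be the set of measurable $f:\X\to[0,1]$ with $\int(1-f)\,d\mu<\infty$. It contains every $b_v$, and it is closed under products because $1-fg\le(1-f)+(1-g)$. The \emph{generating functional} of $\nu$ is
\[
G_\nu(f)=\E_\nu\prod_{x\in\bX}f(x)\,,\qquad f\in\cF\,.
\]
Given Gibbs measures $\nu_1$ and $\nu_2$, we study the ratio $h=G_{\nu_1}/(G_{\nu_1}+G_{\nu_2})$. To interpret it, choose one of the two measures with a fair coin, sample $\bX$ from it, and mark each point $x$ independently with probability $1-f(x)$. Then $h(f)$ is the probability that $\nu_1$ was chosen, given that no point is marked. We will show that $h$ is constant.

\subsection{Methods}

The proof in~\cite[Sections 3--5]{MP} has four stages. Each is either replaced by a line of calculus or avoided.
\begin{enumerate}
\item A nonlinear identity for the densities of tilted Gibbs measures is proved there by Riemann sums, with errors controlled by Poisson domination~\cite{GK}. We move the test function smoothly, and then the product rule suffices. The smoothing is also what removes the assumption on $\mu$.
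\item Uniqueness is reduced there to one-point densities, by factorizing the $k$-point densities and quoting a theorem that they determine the measure. Our one inequality, Lemma~\ref{lemCS}, holds for every test function, so it identifies the measure directly.
\item Tree recursions of finite and infinite depth are constructed there, with damping functions and boundary conditions, and are shown to compute the densities. Here the test function records the history of the walk, and one induction is enough.
\item Two solutions of the nonlinear recursion are compared there by a change of coordinates and the mean value theorem. Here the quotient rule gives an exact linear relation among the increments of $h$.
\end{enumerate}

Several ideas are inherited. Switching on the interaction with a point in order of distance is due to Michelen and Perkins~\cite{MP20,MP}, following Weitz~\cite{Wei}, and~\eqref{eqLog} below is a smoothed, differential form of their identity. The use of Cauchy--Schwarz together with $se^{-s}\le1/e$ is also from~\cite{MP}, which builds on Sinclair, Srivastava, \v{S}tefankovi\v{c} and Yin~\cite{SSSY}. Indeed, our quantity $Q$ is an infinitesimal version, along mixtures of $\nu_1$ and $\nu_2$, of the squared difference of square roots used in~\cite{MP}. Formula~\eqref{eqDeriv} is a form of Bogoliubov's equation, which Kondratiev, Kuna and Oliveira~\cite{KKO} used to prove uniqueness at low activity. An interpolation argument already appears in~\cite{Mee}, and linear recursions for influences in discrete spin systems appear in~\cite{CLV}.

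\section{Weighted walks}\label{secWalks}

In this section we record what we need about the weights~\eqref{eqWeight}. For measurable $f:\X\to[0,1]$ put $W_0(f,v_0)=1$ and
\[
W_k(f,v_0)=\int_{\X^k}\omega(v_0,\dots,v_k)\,f(v_1)\cdots f(v_k)\,d\mu(v_1)\cdots d\mu(v_k)\,.
\]
This is non-decreasing in $f$, and $W_k(f,v_0)\le V_k\le C_\phi^k$ for $k\ge1$. Separating the factor $i=0$ in~\eqref{eqWeight} gives
\begin{equation}\label{eqFirstStep}
W_{k+1}(f,v)=\int_\X f(w)\big(1-b_v(w)\big)\,W_k\big(fb_{v,d(v,w)},w\big)\,d\mu(w)\,.
\end{equation}

Dropping the factors with $i<k<j$ shows that $\omega(v_0,\dots,v_{k+\ell})\le\omega(v_0,\dots,v_k)\,\omega(v_k,\dots,v_{k+\ell})$. So $V_{k+\ell}\le V_kV_\ell$, and $V_k^{1/k}$ converges to its infimum by Fekete's lemma.

\section{Paths of test functions}\label{secPaths}

In this section we differentiate $G_\nu$ along a path that multiplies $f$ by $g$ gradually, working outward from a point $v$.

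Fix $f,g\in\cF$, $v\in\X$ and $\eps>0$. Choose a smooth non-decreasing function $\theta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\eps,\infty)$. For $t\ge0$ set
\begin{equation}\label{eqPath}
f_t(x)=f(x)\Big[1-\big(1-g(x)\big)\,\theta\big(t-d(v,x)\big)\Big]\,,\qquad a_t(x)=-\partial_tf_t(x)\ge0\,.
\end{equation}
Then $f_0=f$, and $f_t$ decreases pointwise to $fg$ as $t\to\infty$. In particular $f_t\in\cF$, and
\begin{equation}\label{eqMass}
\int_0^\infty a_t(x)\,dt=f(x)\big(1-g(x)\big)\,.
\end{equation}

\begin{lemma}\label{lemDeriv}
Let $\nu$ be a Gibbs measure at activity $\lam$. The function $t\mapsto G_\nu(f_t)$ is continuously differentiable, tends to $G_\nu(fg)$ as $t\to\infty$, and satisfies
\begin{equation}\label{eqDeriv}
-\frac{d}{dt}G_\nu(f_t)=\lam\int_\X a_t(w)\,G_\nu(f_tb_w)\,d\mu(w)\,.
\end{equation}
Moreover, $G_\nu$ is strictly positive on $\cF$.
\end{lemma}

\begin{proof}
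The limit follows from monotone convergence. On an interval $0\le t\le T$, the factor $f_t(x)$ varies only for the finitely many $x\in\bX$ within distance $T$ of $v$. So the product rule gives
\[
-\frac{d}{dt}\prod_{x\in\bX}f_t(x)=\sum_{w\in\bX}a_t(w)\prod_{x\in\bX\setminus\{w\}}f_t(x)\,.
\]
The right side is continuous in $t$ and at most $\|\theta'\|_\infty\sum_{w\in\bX}(1-g(w))$. By~\eqref{eqGNZ}, this bound has mean at most $\lam\|\theta'\|_\infty\int(1-g)\,d\mu<\infty$. We may therefore differentiate under the expectation, and the derivative is continuous. Applying~\eqref{eqGNZ} to the right side gives~\eqref{eqDeriv}.

For positivity take $f=1$. Since $G_\nu(f_tb_w)\le G_\nu(f_t)$, equation~\eqref{eqDeriv} shows that
\[
G_\nu(f_t)\exp\Big(\lam\int_0^t\!\!\int_\X a_s\,d\mu\,ds\Big)
\]
is non-decreasing in $t$. It starts at $1$, so~\eqref{eqMass} gives $G_\nu(g)\ge\exp\big(-\lam\int(1-g)\,d\mu\big)>0$.
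\end{proof}

\section{Contraction and uniqueness}\label{secContraction}

In this section we prove Theorem~\ref{thmMain}. Let $\nu_1,\nu_2$ be Gibbs measures at the same activity $\lam$, and put $G=G_{\nu_1}+G_{\nu_2}$ and $h=G_{\nu_1}/G$. For $f\in\cF$ and $w\in\X$ define
\[
p(f,w)=\frac{G(fb_w)}{G(f)}\,,\qquad D(f,w)=h(fb_w)-h(f)\,,\qquad Q(f,w)=p(f,w)\,D(f,w)^2\,.
\]
Then $0<p\le1$ and $|D|\le1$, so $0\le Q\le1$. Along a path~\eqref{eqPath}, these quantities are jointly measurable in $(t,w)$ by Tonelli's theorem. The theorem will follow from the next bound.

\begin{prop}\label{propWalks}
For all $k\ge0$, $f\in\cF$ and $v\in\X$ we have $Q(f,v)\le(\lam/e)^k\,W_k(f,v)$.
\end{prop}

We first bound an arbitrary increment of $h$ in terms of $Q$.

\begin{lemma}\label{lemCS}
For every path~\eqref{eqPath},
\[
\big(h(f)-h(fg)\big)^2\le\lam\,\log\frac{G(f)}{G(fg)}\cdot\int_0^\infty\!\!\int_\X a_t(w)\,Q(f_t,w)\,d\mu(w)\,dt\,.
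\]
\end{lemma}

\begin{proof}
Equation~\eqref{eqDeriv} is linear, so it holds for $G$ as well as for $G_{\nu_1}$. Dividing by $G(f_t)$ gives
\begin{equation}\label{eqLog}
-\frac{d}{dt}\log G(f_t)=\lam\int_\X a_t(w)\,p(f_t,w)\,d\mu(w)\,,
\end{equation}
and the quotient rule gives
\begin{equation}\label{eqQuot}
\begin{aligned}
-\frac{d}{dt}h(f_t)&=\lam\int_\X a_t(w)\,\frac{G_{\nu_1}(f_tb_w)-h(f_t)\,G(f_tb_w)}{G(f_t)}\,d\mu(w)\\
&=\lam\int_\X a_t(w)\,p(f_t,w)\,D(f_t,w)\,d\mu(w)\,.
\end{aligned}
\end{equation}
Let $M$ be the measure $\lam\,a_t(w)\,p(f_t,w)\,d\mu(w)\,dt$ on $[0,\infty)\times\X$. By~\eqref{eqLog}, its total mass is $\log(G(f)/G(fg))<\infty$. By~\eqref{eqQuot}, $h(f)-h(fg)=\int D(f_t,w)\,dM$. The lemma is now the Cauchy--Schwarz inequality $(\int D\,dM)^2\le\int1\,dM\cdot\int D^2\,dM$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propWalks}]
We use induction on $k$. The case $k=0$ is $Q\le1$. Assume the bound for $k$, for all test functions and all points. Given $f$, $v$ and $\eps>0$, take the path~\eqref{eqPath} centered at $v$ with $g=b_v$, and multiply the inequality of Lemma~\ref{lemCS} by $p=p(f,v)$. The left side becomes $Q(f,v)$. Since $p\log(1/p)\le1/e$, we get
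\[
Q(f,v)\le\frac\lam e\int_0^\infty\!\!\int_\X a_t(w)\,Q(f_t,w)\,d\mu(w)\,dt\,.
\]

If $a_t(w)>0$ then $t>d(v,w)$, so $f_t(x)=f(x)b_v(x)$ whenever $d(v,x)<d(v,w)-\eps$. As $f_t\le f$ everywhere, this means $f_t\le fb_{v,d(v,w)-\eps}$. Apply the induction hypothesis to $Q(f_t,w)$, use the monotonicity of $W_k$, and integrate out $t$ by~\eqref{eqMass}. The result is
\[
Q(f,v)\le(\lam/e)^{k+1}\int_\X f(w)\big(1-b_v(w)\big)\,W_k\big(fb_{v,d(v,w)-\eps},w\big)\,d\mu(w)\,.
\]

Now let $\eps\downarrow0$. Since $b_{v,r}$ is defined by a strict inequality, $b_{v,r-\eps}$ decreases pointwise to $b_{v,r}$. The integral is at most $C_\phi^{k+1}$, so by dominated convergence and~\eqref{eqFirstStep} it tends to $W_{k+1}(f,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Since $\lam\Delta_\phi<e$, we have $(\lam/e)^kV_k\to0$. So $Q$ vanishes identically by Proposition~\ref{propWalks}. Lemma~\ref{lemCS}, with $f=1$ and any $v$ and $\eps$, then gives $h(g)=h(1)=1/2$ for all $g\in\cF$. That is, $G_{\nu_1}=G_{\nu_2}$.

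Take $g=\prod_{i=1}^ms_i^{\one_{B_i}}$, with $s_i\in(0,1]$ and bounded Borel sets $B_i$. We see that the vector $(|\bX\cap B_1|,\dots,|\bX\cap B_m|)$ has the same probability generating function, and hence the same law, under $\nu_1$ and $\nu_2$. These counts generate the $\sigma$-algebra, so $\nu_1=\nu_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLV}
Z.~Chen, K.~Liu, and E.~Vigoda.
\newblock Rapid mixing of Glauber dynamics up to uniqueness via contraction.
\newblock In {\em Proceedings of FOCS 2020}. IEEE, 2020.

\bibitem{GK}
H.-O. Georgii and T.~K\"uneth.
\newblock Stochastic comparison of point random fields.
\newblock {\em J. Appl. Probab.}, 34(4):868--881, 1997.

\bibitem{GJMPPS}
A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins, and L.~Schiller.
\newblock Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps.
\newblock arXiv:2606.28009, 2026.

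\bibitem{Gro}
J.~Groeneveld.
\newblock Two theorems on classical many-particle systems.
\newblock {\em Phys. Letters}, 3, 1962.

\bibitem{He}
Q.~He.
\newblock Analyticity for locally stable hard-core gases via recursion.
\newblock arXiv:2405.04451, 2024.

\bibitem{Jan}
S.~Jansen.
\newblock Cluster expansions for Gibbs point processes.
\newblock {\em Adv. Appl. Probab.}, 51(4):1129--1178, 2019.

\bibitem{KKO}
Yu.~G. Kondratiev, T.~Kuna, and M.~J. Oliveira.
\newblock Non-equilibrium stochastic dynamics of continuous systems and Bogoliubov generating functionals.
\newblock arXiv:math-ph/0505049, 2005.

\bibitem{Mee}
E.~Meeron.
\newblock Bounds, successive approximations, and thermodynamic limits for distribution functions, and the question of phase transitions for classical systems with non-negative interactions.
\newblock {\em Phys. Rev. Lett.}, 25(3):152, 1970.

\bibitem{MP20}
M.~Michelen and W.~Perkins.
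\newblock Analyticity for classical gasses via recursion.
\newblock arXiv:2008.00972, 2020.

\bibitem{MP}
M.~Michelen and W.~Perkins.
\newblock Potential-weighted connective constants and uniqueness of Gibbs measures.
\newblock arXiv:2109.01094, 2021.

\bibitem{MP22}
M.~Michelen and W.~Perkins.
\newblock Strong spatial mixing for repulsive point processes.
\newblock arXiv:2202.08753, 2022.

\bibitem{Pen}
O.~Penrose.
\newblock Convergence of fugacity expansions for fluids and lattice gases.
\newblock {\em J. Math. Phys.}, 4(10):1312--1320, 1963.

\bibitem{Rue}
D.~Ruelle.
\newblock Correlation functions of classical gases.
\newblock {\em Ann. Physics}, 25:109--120, 1963.

\bibitem{SSSY}
A.~Sinclair, P.~Srivastava, D.~\v{S}tefankovi\v{c}, and Y.~Yin.
\newblock Spatial mixing and the connective constant: Optimal bounds.
\newblock {\em Probab. Theory Related Fields}, 168(1--2):153--197, 2017.

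\bibitem{Wei}
D.~Weitz.
\newblock Counting independent sets up to the tree threshold.
\newblock In {\em Proceedings of STOC 2006}, pages 140--149. ACM, 2006.

\end{thebibliography}

\end{document}
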